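\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qur}{\Q_p^{\mathrm{unr}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\rb}{\bar\rho}
\newcommand{\Ct}{\widetilde C}
\newcommand{\mut}{\mu_{\mathrm{tot}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\unr}{\operatorname{unr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\matr}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}

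\title[On the complexity of crystalline loci]{On the complexity of the locus of
$2$-dimensional crystalline representations with a given reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rozensztajn bounded the complexity of the set of $a_p$ for which $V_{k,a_p}$
has a given reduction by a Breuil--M\'ezard multiplicity, and conjectured that
equality holds when the reduction is irreducible. We disprove this for every
odd $p$. For $p$ larger than an absolute constant we compute the complexity
exactly, decide for which weights the equality holds up to a set of density
zero, and prove it for generic reducible reductions in all weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $p$ be an odd prime and $k\geq2$. For $a_p\in\bar\Z_p$, let $V_{k,a_p}$ be
the indecomposable crystalline representation of $G_{\Q_p}$ with Hodge--Tate
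weights $(0,k-1)$ and Frobenius polynomial $X^2-a_pX+p^{k-1}$. Given a residual
representation $\rb$ with scalar endomorphisms and determinant $\omega^{k-1}$,
let $R(k,\rb)$ be the corresponding crystalline deformation ring with fixed
determinant \cite{Kis08}.

Rozensztajn \cite{Roz} proved that $a_p$ identifies the generic fiber of
$R(k,\rb)$ with a \emph{standard subset} $X(k,\rb)$ of $\bar\Q_p$: a finite
disjoint union of open disks from which finitely many closed disks are removed.
Its \emph{complexity} $c(k,\rb)$ counts all these disks with arithmetic
multiplicities. It is also the Hilbert--Samuel multiplicity of the special
fiber of the normalization of $R(k,\rb)$, counted with residue degrees. Her main
bound is
\begin{equation}\label{bound}
c(k,\rb)\leq\mu(k,\rb),
\end{equation}
where $\mu(k,\rb)$ is the Hilbert--Samuel multiplicity of $R(k,\rb)/p$. For
irreducible $\rb$ and $p=5$ she found equality for all $k\leq47$ and all even
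$k\leq102$. In \cite[\S6.4]{Roz} she conjectured equality for all odd $p$, all
$k$ and all irreducible $\rb$, and suggested that it holds for all but finitely
many nice reducible $\rb$.

The conjecture turns out to be false, and the defect can be of the same order
as $\mu$.

\begin{thmx}[Theorem \ref{allp}]\label{A}
For every odd $p$ there are $\delta_p>0$ and an arithmetic progression of even
integers such that, for all large $k$ in it, some irreducible $\rb$ satisfies
$c(k,\rb)\leq\mu(k,\rb)-\delta_pk$.
\end{thmx}

This raises the question of the true value of the complexity. In the next three
statements $p\geq p_0$, where $p_0$ is an absolute constant.

\begin{thmx}[Theorem \ref{exact}]\label{B}
For every $k$, the defining disks of the sets $X(k,\rb)$ with $\rb$ irreducible
are given by the zeros and poles of the reductions of explicit rational
functions, which are composites of maps $\lambda\mapsto\lambda-C/\lambda$ and
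inversions. The multiplicity $\mu(k,\rb)$ is the sum of the orders of these
zeros and poles, and $c(k,\rb)$ is a sum of explicit divisors of these orders.
\end{thmx}

The defect thus comes from ramification, and whether it occurs depends on the
quadratic character of $-1$.

\begin{thmx}[Theorems \ref{equal} and \ref{strict}]\label{C}
If $p\equiv3\pmod4$, and $k$ is odd or $k\equiv1\pmod p$, then \eqref{bound} is
an equality for all irreducible $\rb$. For all other weights, apart from a set
of density zero, it is strict for some irreducible $\rb$. The first weight for
which it is strict lies between $(p-1)p^{(p-1)/2}$ and $p^{(p+3)/2}$.
\end{thmx}

The suggestion about reducible representations is correct.

\begin{thmx}[Theorem \ref{reducible}]\label{D}
Fix $k$. If $\rb$ is reducible and $\rb^{ss}$ lies outside a finite set, then
$X(k,\rb)$ is a disjoint union of exactly $\mu(k,\rb)$ open disks.
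\end{thmx}

We have not computed $p_0$, and for $p<p_0$ we prove only Theorem \ref{A}. Note
however that the lower bound of Theorem \ref{C} would be $100$ for $p=5$, which
is about where the computations of \cite{Roz} stop.

Reductions of $V_{k,a_p}$ have been computed for small slopes, see
\cite{BG,BGR,BGV,GM}; a single map $\lambda\mapsto\lambda-C/\lambda$ already
appears in \cite{BG,BGR}. For reducible and very generic $\rb$ the slopes are
given by the ghost conjecture of Bergdall and Pollack, proved in \cite{LTXZ};
see also \cite{BP} on multiplicities of components. An \cite{An} used it to
count components for wildly ramified principal series types, concluding as we
do by comparison with the Breuil--M\'ezard multiplicity. Our blocks are modeled
on the near-Steinberg ranges of \cite{LTXZ}. Computing with Kisin modules on a
small disk is the method of Bergdall and Levin \cite{BL}, and removing
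resonances one at a time is an idea from KAM theory, as in \cite{El}.

\subsection*{Plan of the article}
Section \ref{ends} writes both sides of \eqref{bound} as sums over the ends of
$X(k,\rb)$. Section \ref{frob} gives hypergeometric Frobenius matrices for
$V_{k,a_p}$. The functions of Theorem \ref{B} are defined in Section \ref{comb},
and Section \ref{reduction}, which is the technical core, shows that they
compute the reduction. The theorems are deduced in Section \ref{appl}.

\subsection*{Notation}
We put $h=k-1$ and $v(p)=1$. As in \cite{Roz}, $\omega$ is the mod $p$
cyclotomic character and $\unr(\lambda)$ an unramified character;
$\ind\omega_2^g$ has determinant $\omega^g$. We write $E_{rs}$ for the matrix
units, $U(z)=1+zE_{12}$ and $L(z)=1+zE_{21}$. Rising and falling factorials are
denoted by $(z)_i$ and $[z]_i$, and $F$ is Gauss's hypergeometric series. If
$z,z'\in\Z_p$ and $M$ is the largest valuation of a factor of $(z)_i$, then
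\begin{equation}\label{binom}
\begin{gathered}
\max(0,M-\lfloor\log_pi\rfloor)\leq v\big((z)_i/i!\big)\leq M-v(i),\\
v\big((z)_i/i!-(z')_i/i!\big)\geq v(z-z')-\lfloor\log_pi\rfloor .
\end{gathered}
\end{equation}
The letter $\Theta$ denotes absolute constants, and $p_0$ is large compared with
them.

\section{Ends of standard subsets}\label{ends}

\subsection{Germs}
A \emph{germ} $\ee$ is the germ, as $\sigma\to0^+$, of a family of circles
$v(x-x_0)=r+\sigma$ (inner germ) or $v(x-x_0)=r-\sigma$ (outer germ), with
$r\in\Q$. Its \emph{base} is the closed disk $v(x-x_0)\geq r$. We identify closed
disks with points of the Berkovich line. A property holds at \emph{generic
points} of a closed disk if it holds outside finitely many maximal open
subdisks. A nonzero rational or bounded analytic function $f$ over a finite
extension of $\Q_p$ satisfies $v(f)=\text{const}+\ord_\ee(f)\sigma$ on $\ee$,
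with $\ord_\ee(f)\in\Z$.

Each defining disk of a standard subset $X$ gives a germ contained in $X$, which
we call an \emph{end}. A germ contained in $X$ is an end if the generic points of
its base are not in $X$. By \cite[Theorem 4.4.1]{Roz} the complexity of $X$ is
$\sum c(\ee)$, where $c(\ee)\geq1$ is the combinatorial complexity of the disk
defining the end $\ee$. It is unchanged by unramified base extension. If this
disk contains a point of its field of definition $K_1$ over $\Qur$, then by
definition $c(\ee)$ is the order of $r$ in $\Q/v(K_1^\times)$.

Let $\Gamma_\ee\subset\Q\oplus\Z\sigma$ be the value group of $\Qur(x)$ for the
valuation defined by $\ee$.

\begin{lemm}\label{valuegroup}
Let $\ee$ be an end and $\Lambda\in\Qur(x)$, with $v(\Lambda)=\pm o\sigma$ on
$\ee$ and $o>0$. Suppose that $\Qur(x)$ is obtained from $\Qur(\Lambda)$ by
successively adjoining square roots of elements $\Delta_i$. Then $\Gamma_\ee$ is
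generated by $1$, $o\sigma$ and the $v(\Delta_i)/2$, and
$\Gamma_\ee\cap\Z\sigma=c(\ee)\Z\sigma$. In particular $c(\ee)$ divides $o$.
\end{lemm}

\begin{proof}
The first assertion holds because the residue field is $\bar\F_p$ and $p$ is
odd. The defining disk contains a zero or a pole of $\Lambda$, whose degree over
$\Qur$ is a power of $2$. So it contains a point of $K_1$ by \cite[Corollary
1.2.2]{Roz}. As the $[K_1:\Qur]$ conjugates of $\ee$ are distinct, $\Qur(x)$ and
$K_1(x)$ have the same value group, namely $v(K_1^\times)+\Z(r\pm\sigma)$.
\end{proof}

\subsection{Multiplicities}

\begin{lemm}\label{mult}
Let $\rb$ be irreducible. There are integers $\mu(\ee)\geq c'(\ee)\geq1$,
indexed by the ends of $X(k,\rb)$, with $\sum\mu(\ee)=\mu(k,\rb)$ and
$\sum c'(\ee)=c(k,\rb)$, and such that:
\begin{enumerate}
\item $\mu(\ee)\geq o$ if all elements of the maximal ideal of $R(k,\rb)$ have
valuation at least $o\sigma$ on $\ee$;
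\item $c'(\ee)=1$ if $\ee$ can be defined with $x_0\in\Qur$ and $r\in\Z$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $R$ be $R(k,\rb)$ over a large unramified ring $\mathcal O$. Its
normalization $R^0$ is the ring of functions bounded by $1$ on $X(k,\rb)$
\cite[\S5]{Roz}. Choose $f\in R$ generating a reduction of the maximal ideal of
$R/p$, and $f^0\in R^0$ with the same property for each local factor of $R^0/p$.
Then $R$ has rank $\mu(k,\rb)$ over $\mathcal O[[f]]$, and $R^0$ has rank
$c(k,\rb)$ over $\mathcal O[[f^0]]$. So $f$ and $f^0$ are finite maps of these
degrees to the open unit disk. Counting the preimages of a point near its
boundary gives the two sums, with $\mu(\ee)=\ord_\ee f$ and
$c'(\ee)=\ord_\ee f^0$, and (1) is clear.

An element $z$ of the radical of $R^0$ is integral over $(f^0)$ modulo $p$, so
$v(z)\geq v(f^0)$ on every end. With $z=f$ we get $\mu(\ee)\geq c'(\ee)$. For
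(2), take $z=((a_p-x_0)/p^r)^{\pm1}$ on the component containing $\ee$, and $0$
elsewhere.
\end{proof}

For $p\geq5$ the Breuil--M\'ezard formula \cite{Kis09,Pas} says that
$\mu(k,\rb)$ is the number of Jordan--H\"older factors of
$\operatorname{Sym}^{k-2}\F_p^2$ that are Serre weights of $\rb$, in the
following two cases: $\rb$ is irreducible, or $\rb$ belongs to the set
$S(\bar\lambda)$ of non-split representations with semi-simplification of the
form $\unr(\bar\lambda)\omega^a\oplus\unr(\bar\lambda^{-1})\omega^{h-a}$, where
$\bar\lambda\neq\pm1$. Each factor is a weight of one irreducible $\rb$ and of
two elements of $S(\bar\lambda)$. The length of
$\operatorname{Sym}^{h-1}\F_p^2$ is $1$ for $1\leq h\leq p$, and grows by $2$
when $h\geq0$ grows by $p+1$. Hence
\begin{equation}\label{total}
\sum_{\rb\text{ irreducible}}\mu(k,\rb)=\mut:=
\Big\lfloor\frac h{p+1}\Big\rfloor+\Big\lceil\frac h{p+1}\Big\rceil,
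\qquad\sum_{\rb\in S(\bar\lambda)}\mu(k,\rb)=2\mut .
\end{equation}

\section{Some Frobenius matrices}\label{frob}

In this section $p$ is any odd prime. We write $a_p=\alpha+p^h/\alpha$ with
$0<v(\alpha)<h/2$. This change of coordinate is an isometry defined over $\Q_p$,
so it preserves germs and their complexities.

\subsection{A criterion for the reduction}
We use Kisin's theory \cite[\S\S1.2, 1.3, 2.1]{Kis06} for the uniformizer $-p$.
Put $x=-u/p$, so that $\varphi(u)=u^p$ and $\varphi(x)=p^{p-1}x^p$. Let
$\mathcal N$ be the dual of the $\varphi$-module on the open unit disk attached
to $D_{\mathrm{cris}}(V_{k,a_p}^*)$. On the disk $v(u)>1/p$ it is the module of
pairs of functions $(f_1,f_2)$ with
\begin{equation}\label{kisin}
c_1f_1+c_2f_2\equiv0\pmod{(1-x)^h},\qquad
\varphi(f_1,f_2)=(\alpha^{-1}\varphi f_1,\ \alpha p^{-h}\varphi f_2).
\end{equation}
Here $c_1,c_2$ are arbitrary nonzero constants. Over the Robba ring,
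$\mathcal N$ comes from the \'etale $\varphi$-module of $V_{k,a_p}|_{G_\infty}$,
where $G_\infty$ is the Galois group of the Kummer tower. An \'etale model over
the bounded Robba ring is unique \cite[Theorem 6.3.3]{Ked}.

Let $1/p<t<1$. A basis $w$ of $\mathcal N$ on the annulus $t\leq v(u)\leq pt$,
written as a column, has a \emph{Frobenius matrix} $A$ on the circle $v(u)=t$,
defined by $w=A\varphi(w)$. A change of basis replaces $A$ by
$GA\varphi(G)^{-1}$. We write $v_t$ for the Gauss valuation on this circle.
Unless stated otherwise, $t=3/4$.

\begin{lemm}\label{criterion}
Let $1\leq g\leq p-1$ and $\rho>0$, with $\rho>t$ if $g=p-1$. There is
$\vartheta>0$ with the following property. Suppose that
\[
A=u^a(1+\eps)B\diag(1,u^g),\qquad v_t(\eps)\geq\rho,
\]
where $B\in\mathrm{SL}_2(\bar\Q_p)$ has entries of valuation $\geq-\vartheta$,
$v(B_{12})\leq\vartheta$, and $\lambda=B_{11}$ satisfies
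$0\leq v(\lambda)\leq\vartheta$.
\begin{enumerate}
\item If $v(\lambda)=0$, then $\bar V_{k,a_p}^{ss}$ is a sum of twists of
$\unr(\bar\lambda)$ and $\unr(\bar\lambda^{-1})$ by powers of $\omega$.
\item If $v(\lambda)>0$, the reduction is $\rb=\ind\omega_2^g\otimes\omega^a$.
If moreover $p\geq5$ or $g=1$, all elements of the maximal ideal of $R(k,\rb)$
have valuation $\geq v(\lambda)$ at $a_p$.
\end{enumerate}
\end{lemm}

\begin{proof}
Constant changes of basis of valuation $O(\vartheta)$ preserve the condition on
$\rho$. A diagonal one gives $B=\matr\lambda1{y\lambda-1}y$. Then $L(-y)$ turns
$B\diag(1,u^g)$ into $U(-yu^g)A_1$, with $A_1=\matr\lambda{u^g}{-1}0$. So we may
assume that $A=u^a(1+\eps)A_1$, with a smaller $\rho$ satisfying the same
condition.

Let $r=1$ if $g<p-1$, and $r=2$ otherwise. Let $\eps_+$ be the part of $\eps$ of
degree $\geq r$ in $u$. As
$v_t(A_1\varphi(\eps_+)A_1^{-1})\geq v_t(\eps_+)+((p-1)r-g)t$, the change of
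basis $(1+\eps_+)^{-1}$ raises $v_t(\eps_+)$ by at least $\min(\rho,t)$. In the
limit $\eps_+=0$. Then all coefficients of $\eps$ have valuation at least
$\rho-(r-1)t>\vartheta$, and $A$ is invertible on $0<v(u)\leq t$. The relation
$w=A\varphi(w)$ extends the basis to this region, where it spans an \'etale
model. Modulo $p^\vartheta$ its matrix is $u^aA_1$. Triangularizing this matrix
gives (1).

In case (2) the matrix modulo $\lambda$ is $u^a\matr0{u^g}{-1}0$, which is
that of $\rb|_{G_\infty}$. As this representation is irreducible, our lattice is
$G_{\Q_p}$-stable. Modulo $\lambda$ it is a deformation of $\rb$ that is trivial
on $G_\infty$. It remains to see that
$H^1(G_{\Q_p},\ad\rb)\to H^1(G_\infty,\ad\rb)$ is injective, and we recall the
well-known argument. Let $K_2\supset\mu_p$ be a Galois extension of $\Q_p$ of
degree prime to $p$ that splits $\rb$. A class in the kernel restricts to an
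equivariant homomorphism from
$\operatorname{Gal}(K_2(p^{1/p})/K_2)=\F_p(1)$ to $\ad\rb$. This is zero because
$\rb\not\simeq\rb\otimes\omega$.
\end{proof}

\subsection{Hypergeometric bases}
Given integers $a$ and $m$, we put
\[
b=h-a,\qquad d=m+b,\qquad e=m-a,\qquad m'=m+b-a=pm+h_0 ,
\]
which defines $h_0$. An \emph{index} is a pair $\iota=(a,m)$ with
$0\leq a\leq m$, $0\leq h_0\leq p-1$ and $(a,h_0)\neq(0,0)$. We set
\[
\kappa_\iota=p^a\binom ma\Big/\binom da=p^a\frac{m!\,m'!}{d!\,e!},\qquad
s_\iota=v(\kappa_\iota).
\]

Let $a\geq1$, and let $(\gamma,\delta)$ be $\pm(-ab,1)$ or $\pm(1,-ab)$.
Consider the hypergeometric system
\begin{equation}\label{ode}
x(1-x)\frac{dY}{dx}=(\Omega_0-x\Omega_\infty)Y,\qquad
\Omega_0=\matr00\gamma m,\quad\Omega_\infty=\matr a\delta0d .
\end{equation}
It has the solution $Y_0\diag(1,x^m)$, with $\det Y_0=(1-x)^h$. In the variable
$\xi=x/(x-1)$, the first column of $Y_0$ is
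\begin{equation}\label{col1}
(1-x)^a\Big[\col10+\sum_{i\geq0}\beta_i\xi^i\col{\delta\xi/(i+1)}{1-\xi}\Big],
\qquad\beta_i=\frac{\gamma(1-a)_i(1+b)_i}{(-m)_{i+1}\,i!},
\end{equation}
where the sum stops when the numerator vanishes. The second column is
\begin{equation}\label{col2}
\begin{split}
&(1-x)^b\col{\frac{\delta\xi}{m+1}F(1-b,1+a;m+2;\xi)}{F(-b,a;m+1;\xi)}\\
&\qquad=(1-x)^{-e}\sum_{i\geq0}\frac{(1+e)_i(1+d)_i}{(m+1)_i\,i!}\,\xi^i
\col{\delta\xi/(m+i+1)}{1-\xi},
\end{split}
\end{equation}
the equality being Euler's transformation. At infinity there is the solution
$Y_\infty\diag(x^a,x^d)$. The matrix $Y_\infty$ is obtained from $Y_0$ by the
substitution $(a,b,m,\gamma,\delta,x)\mapsto(b,a,m',-\delta,-\gamma,1/x)$,
followed by exchanging the two rows and the two columns. Put
$D(\lambda)=\diag(\lambda,\lambda^{-1}u^{h_0})$.

\begin{prop}\label{hyper}
For every index $\iota$ with $a\geq1$, the module $\mathcal N$ has the Frobenius
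matrix $u^aY_\infty D(\alpha/\kappa_\iota)\varphi(Y_0)^{-1}$.
\end{prop}

\begin{proof}
The columns of $Y_0$ are polynomials of degrees $a$ and $b$, both less than $h$.
The exponents of \eqref{ode} at $x=1$ are $0$ and $h$. So a combination of the
columns of $Y=Y_0\diag(1,x^m)$ is divisible by $(1-x)^h$, and both its
coefficients are nonzero. Thus the rows of $Y$ satisfy \eqref{kisin}. They form
a basis away from $x=0$, as $\det Y=x^m(1-x)^h$, and
$A=Y\diag(\alpha,p^h/\alpha)\varphi(Y)^{-1}$.

Comparing exponents, each column of $Y$ is a multiple of the corresponding
column of $Y_\infty\diag(x^a,x^d)$. The first factor is the leading coefficient
$(-1)^a\binom da/\binom ma$ of $Y_{11}=F(-a,-d;-m;x)$. The product of the two
factors is $(-1)^h$. The formula follows.
\end{proof}

There is a \emph{symmetry}. Conjugation by $\Pi=\matr0x10$ transforms
\eqref{ode}, up to a power of $x$, into the system with parameters
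$(b,a,-1-m,-\delta,-\gamma)$. So the change of basis $\Pi$ gives a Frobenius
matrix of the same shape, in which $\lambda$, $h_0$ and $u^a$ are replaced by
$\lambda^{-1}$, $p-1-h_0$ and $u^{a+h_0+1-p}$.

We give $x^iE_{rs}$ the \emph{degree} $i+(r-s)/2$, which is preserved by $\Pi$,
and call its absolute value the \emph{order}. The terms of $Y_0-1$ have positive
degree, and those of $Y_\infty-1$ negative degree. This normalization determines
$Y_0$ in orders $<|m+1/2|$ and $Y_\infty$ in orders $<|m'+1/2|$. In those orders
the formulas above therefore remain valid after the symmetry.

\subsection{Denominators}
The following lemma also applies to $Y_\infty$, through the substitution above.

\begin{lemm}\label{pole}
\begin{enumerate}
\item A coefficient of order $i$ of $Y_0$ has valuation at least
$-\max\{v(m-l):|l+1/2|\leq i,\ l\neq m\}$.
\item Let $n=m-j\neq0$ and $N=v(n)\geq1$, with $0\leq j<p^N/4$, and put
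\[
\nu=-\frac{\gamma(1-a)_j(1+b)_j}{n\,j!^2}.
\]
In orders $<p^N/4$, the first column of $Y_0L(-\nu x^j)$ is $H+n\nu R$. Here $H$
is \eqref{col1} with the sum restricted to $i<j$. The terms of $R$ have order
$i\geq j+1/2$ and valuation $\geq-\Theta\lfloor\log_p8i\rfloor$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (1) follows from \eqref{binom}. For (2), note that
$(-1)^j\beta_j=\nu\,j!/(n+1)_j$, that
$(1-x)^a\xi^j=(-x)^j(1-x)^{n-e}$, and that
\[
\frac{\beta_{j+i}}{\beta_j}=\frac{(1+e-n)_i(1+d-n)_i}{(m+1-n)_i(1-n)_i}.
\]
So the terms $i\geq j$ of \eqref{col1} add up to $\nu x^j$ times a series that
becomes the right side of \eqref{col2} when $n$ is replaced by $0$. The
denominators have the valuations of nonzero integers less than $8i$, where $i$
is the order. So \eqref{binom} bounds the difference.
\end{proof}

\section{Some rational functions attached to the weight}\label{comb}

We assume $p\geq p_0$ from now on, except in Section \ref{smallp}.

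\subsection{Centers}
As $h+2e=(p+1)m+h_0$, an index is determined by $e$. We list the indices from
left to right by decreasing $e$. A \emph{center} is an integer $n\geq1$. We
place it to the right of the indices with $m\geq n$ and to the left of the
others. Suppose that $\iota'$ is to the right of $\iota=(a,m)$, that $f$ centers
lie between them, and that $e$ drops by $t$. Then
\begin{equation}\label{ratio}
\frac{\kappa_{\iota'}}{\kappa_\iota}=p^{t-f}\frac{[d]_t[e]_t}{[m]_f[m']_{2t-f}},
\qquad v([m']_{2t-f})=f+v([m]_f),
\end{equation}
and $a$ increases by $t-f$. In particular $s_\iota$ increases strictly between
consecutive centers.

The \emph{position} of $\iota$ relative to $n$ is $(j,j')=(m-n,m'-pn)$ if
$\iota$ is to the left of $n$, and $(j,j')=(n-1-m,pn-1-m')$ otherwise. The
symmetry exchanges the two cases, up to the sign of $n$. In formulas involving
$\iota$ and $n$, the upper sign of $\pm$ refers to the first case. Let $\iota^*$
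be the index in the same position on the other side, if there is one. With $l$
running over the integers $l\equiv h\pmod2$ such that $|l|\leq j+j'$, put
\begin{gather*}
g=j'-j,\quad N=v(n),\quad M=\max_lv(h+l),\quad\eta=p^{\min(M,N)},\quad
\ell=\lfloor\log_p\max(1,8j')\rfloor,\\
C=C(\iota,n)=\frac{p^{g-1}}{(n\,j!\,j'!)^2}\prod_l\frac{(h+l)^2-(p-1)^2n^2}4 .
\end{gather*}
Note that $g\geq(p-1)j$. We call $\iota$ \emph{adjacent} to $n$ if $g\leq1$. We
call $n$ \emph{interior} if it has two adjacent indices $\iota_0,\iota_0^*$, and
then put
\[
q_n=-\kappa_{\iota_0}\kappa_{\iota_0^*},\qquad s(n)=v(q_n)/2,\qquad
\Ct=\Ct(\iota,n)=(q_n/\kappa_\iota^2)^{\pm1}.
\]
If $n$ is not interior we put $\Ct=0$. For an adjacent index, \eqref{ratio} gives
\begin{equation}\label{adjacent}
\Ct=\frac{h^2-(p+1)^2n^2}{4pn^2}\ \ (g=0),\qquad
\Ct=\frac{\prod_{l=\pm1}((h+l)^2-(p+1)^2n^2)}{16n^2(1-p^2n^2)}\ \ (g=1),
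\end{equation}
provided that $n$ is interior or $a\geq1$. So $\Ct=C-1$ if $g=0$, and
$v(\Ct-C)\geq1$ if $g=1$.

\begin{lemm}\label{valC}
Suppose that $j<p^N$.
\begin{enumerate}
\item $C$ and $\Ct$ have valuation at least $g-1-2N+2\max(0,v(\eta)-\ell)$. This
is positive if $M\geq N$ and $g\geq2$.
\item If $M<N$, then $\iota^*$ exists, $a\geq1$, and
$s_\iota+s_{\iota^*}=2s(n)$. Moreover $v(\Ct/C-1)\geq N-M$ and
$v(C)\leq g-1-2N+2M+2\ell$.
\end{enumerate}
\end{lemm}

\begin{proof}
Say that $\iota$ is on the left; the other case is the same computation. Write
out
\[
p^{g-1}(n\,j!\,j'!)^{-2}\prod_{i=-j}^{j'}(a+i)^2 .
\]
We get $C$ by adding $(p-1)n$ to one copy of each $a+i$. By \eqref{ratio},
applied to $\iota_0$ and $\iota_0^*$, we get $\Ct$ by adding multiples of $n$ to
the $a+i$ and to the factors of $j!$, and multiples of $pn$ to the factors of
$j'!$. For each $r\leq N$, at least $\lfloor j/p^r\rfloor+\lfloor j'/p^r\rfloor$
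of the $a+i$ are divisible by $p^r$, and one more is if $\ell<r\leq v(\eta)$.
This proves (1).

If $M<N$, no $a+i$ equals $0$ or $n$, so $a\geq1$ and $\iota^*$ exists. The two
estimates follow from the description above and \eqref{binom}. Finally
$C(\iota,n)=C(\iota^*,n)$ gives $s(n)-s_\iota=s_{\iota^*}-s(n)$.
\end{proof}

\subsection{Resonances}
Let $\iota$ be an index with $a\geq1$. Its nearest center is $n_0=m$ if
$h_0\leq(p-1)/2$, and $n_0=m+1$ otherwise. The \emph{resonances} of $\iota$ are
$n_0$ and the centers $n$ with $v(n)>|n-n_0|/8$. We list them as
$n_0,\dots,n_{r_*}$ by increasing distance from $n_0$, and put a subscript $r$ on
the quantities attached to $n_r$. If $N_{r+1}\leq N_r$, then
$p^{N_{r+1}}\leq|n_{r+1}-n_r|<16N_{r+1}$, which is impossible. Hence
\begin{equation}\label{scales}
N_{r+1}>N_r,\qquad j_r\leq8N_r,\qquad|n_{r+1}-n_0|\geq p^{N_r}/2,\qquad
g_{r+1}\geq\tfrac{p-1}2|n_{r+1}-n_0| .
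\end{equation}

We define rational functions of $\alpha$ by
\begin{equation}\label{Lambda}
\lambda_{r_*+1}=\alpha/\kappa_\iota,\qquad
\lambda_r^{\pm1}=\lambda_{r+1}^{\pm1}-\Ct_r\lambda_{r+1}^{\mp1},\qquad
\Lambda_\iota=\lambda_0 .
\end{equation}
Then $\Qur(\alpha)$ is obtained from $\Qur(\Lambda_\iota)$ by adjoining square
roots of the $\Delta_r=\lambda_r^{\pm2}+4\Ct_r$.

A closed disk is \emph{admissible} for $\iota$ if $\Lambda_\iota$ sends it to the
Gauss point and, at its generic points, $0<v(\alpha)<h/2$ and
$v(\lambda_{r+1}^{\pm2})\leq v(\Ct_r)$ for all $r$. At such points either
$v(\lambda_{r+1})=v(\lambda_r)$, or
$v(\lambda_{r+1}^{\pm1})=v(\Ct_r)/2\leq v(\lambda_r^{\pm1})$. So Lemma
\ref{valC} gives, by induction,
\begin{equation}\label{size}
|v(\lambda_{r+1})|\leq N_r+1/2 .
\end{equation}
A germ $\ee$ with admissible base is \emph{marked} in the following two cases,
and we then attach to it the integer $o(\ee)=|\ord_\ee\Lambda_\iota|$ and a
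representation $\rb(\ee)$:
\begin{itemize}
\item $\ord_\ee\Lambda_\iota>0$ and $h_0\geq1$, with
$\rb(\ee)=\ind\omega_2^{h_0}\otimes\omega^a$;
\item $\ord_\ee\Lambda_\iota<0$ and $h_0\leq p-2$, with
$\rb(\ee)=\ind\omega_2^{p-1-h_0}\otimes\omega^{a+h_0}$.
\end{itemize}

\subsection{Blocks}
The \emph{mean} of an interval of indices is the mean of the $s_\iota$. Taking
the Newton polygon of the partial sums, an interval $I$ splits uniquely into
\emph{blocks} $B$ with strictly increasing means $s_B$, such that every initial
segment of $B$ has mean $\geq s_B$. We apply this first to the interval of all
indices, and then recursively to the left half of each block with more than one
element. The halves make sense by the next lemma. For a block $B$ of an interval
$I$ met in this process:
\begin{itemize}
\item[(H1)] an interval of $I$ starting just after $B$ has mean $>s_B$;
\item[(H2)] any interval of indices ending just before $B$ has mean $<s_B$.
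\end{itemize}
Property (H2) follows by induction, since the blocks of the left half of a block
$B'$ have means $\geq s_{B'}$.

\begin{lemm}\label{block}
A block $B$ with more than one element is an interval $[\iota,\iota^*]$,
symmetric about a center $n$, and $s_B=s(n)$. Either $\iota$ is adjacent to $n$,
or $M(\iota,n)<v(n)$. The center $n$ is a resonance of every index in $B$, and
the other centers inside $B$ have smaller valuation.
\end{lemm}

\begin{proof}
Let $B=[\iota_1,\iota_2]$, so that $s_{\iota_1}\geq s_B\geq s_{\iota_2}$. Let
$f\geq1$ be the number of centers inside $B$, and $n$ one of largest valuation
$N$. By \eqref{ratio} and \eqref{binom},
\[
0\geq s_{\iota_2}-s_{\iota_1}\geq(f-1)\tfrac{p-1}2-f-2N-\tfrac{2(f-1)}{p-1}.
\]
So $f\leq\max(1,N)$. This gives $j<p^N$ on $B$, and the uniqueness of $n$.

Suppose that $\iota_1$ is at least as far from $n$ as $\iota_2$. If $\iota_2$ is
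not adjacent and has $M\geq N$, the same holds for $\iota_1$. Lemma \ref{valC}
then gives $s_{\iota_1}<s(n)<s_{\iota_2}$, which is false. Hence the final
segment $[\iota_2^*,\iota_2]$ has mean $s(n)$, and
$s(n)\leq s_B\leq s_{\iota_1}$. By Lemma \ref{valC} again, $\iota_1$ is adjacent
or has $M<N$. So $[\iota_1,\iota_1^*]$ has mean $s(n)\leq s_B$. It lies in $I$,
because the center of a larger block is at distance at least $p^N$ from $n$. By
(H1), $\iota_1^*=\iota_2$. The other case uses (H2) in the same way.

Finally, if $N=0$ then $B$ is the adjacent pair, whose nearest center is $n$. If
$N\geq1$ then $|n-n_0|\leq f\leq N$ for all indices in $B$.
\end{proof}

The first index has $a=0$ and $s_\iota=0$. It forms a block by itself: it cannot
have $M<N$, and if it is adjacent to a center on its right then $g=1$, $C=0$ and
$v(\Ct)>0$. So all other blocks have positive mean.

A \emph{leaf} is an index $\iota$ with $a\geq1$ such that $\{\iota\}$ is one of
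the blocks of the recursion. It lies in a chain of blocks
$\{\iota\}=B_0\subset\dots\subset B_t$, with $s_\iota\geq s_{B_1}\geq\dots\geq
s_{B_t}$. We call the centers of $B_1,\dots,B_t$ its \emph{active} resonances.
They lie to the right of $\iota$.

\begin{lemm}\label{inactive}
Let $n$ be an interior inactive resonance of a leaf $\iota$. Let $B$ be the
largest block of its chain whose center has valuation less than $v(n)$, or $B_0$
if there is none. Then $\pm(s(n)-s_B)>0$.
\end{lemm}

\begin{proof}
The center $n$ is not inside $B$. Suppose that $M<N$. Then $s$ decreases across
$n$ by \eqref{adjacent}, so by (H1) and (H2) $n$ is not at an extremity of $B$.
Hence some interval symmetric about $n$ is contiguous to $B$, and it has mean
$s(n)$. If it is on the right it lies in $I$, as in the previous proof. We
conclude by (H1) or (H2).

Suppose that $M\geq N$. If $\iota$ is adjacent to $n$, then $B=\{\iota\}$, and we
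apply (H1) or (H2) to $\{\iota^*\}$. Otherwise
$\pm(s(n)-s_\iota)\geq(g-1)/2-\ell>0$. This suffices if $B=B_0$. If not, then
$g\geq(p-1)/2$ and $0\leq s_\iota-s_B\leq\ell+1/2$, by Lemma \ref{valC} and
\eqref{scales}.
\end{proof}

For a leaf $\iota$, pull the Gauss point back through the maps \eqref{Lambda}.
At an active resonance take all preimages. They have $v(\lambda_{r+1})=v(\Ct_r)/2
=s_B-s_\iota$, where $B$ is the corresponding block. At an inactive resonance
the map is an automorphism of the relevant circle, by Lemma \ref{inactive}, and
we take the preimage of the same valuation. This gives a set $\Xi_\iota$ of
disks. They are admissible, because $0<s_{B_t}\leq s_\iota\leq2m<h/2$. The
degrees of the reductions of $\Lambda_\iota$ on these disks are powers of $2$,
with sum $2^t$. Let $\mathcal E$ be the set of marked germs based in the
$\Xi_\iota$, for all leaves $\iota$.

\begin{prop}\label{count}
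The sets $\Xi_\iota$ are disjoint, and $\sum_{\ee\in\mathcal E}o(\ee)=\mut-1$.
\end{prop}

\begin{proof}
Suppose that a disk belongs to $\Xi_\iota$ and $\Xi_{\iota'}$, with
$\iota\neq\iota'$. If no block contains both indices, then $v(\alpha)$ is the
mean of two blocks of the first partition, which is absurd. Otherwise let $n$ be
the center of the smallest block containing both. In the coordinate
$y=\kappa_\iota\lambda$, the map \eqref{Lambda} at a center $n'$ is
$y^{\pm1}\mapsto y^{\pm1}-(q_{n'}/y)^{\pm1}$, which does not involve the index.
Let $y$ and $y'$ be the values obtained for $\iota$ and $\iota'$ after the map at
$n$. Their valuations are the means of two blocks of one partition, so they
differ.

On the other hand, let $n'$ be a resonance of only one of the two indices, with
$v(n')>v(n)$. The two nearest centers differ by at most $v(n)+1$, so
$v(n')\leq|n'-n_0|/2\leq g/(p-1)$, where $g$ refers to $n'$. By Lemma \ref{valC}
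and \eqref{size}, the map at $n'$ causes a relative error of valuation at least
$g/2$. A later map at $n_r$ lowers this valuation by at most $2N_r+1$. These
losses add up to at most $(\ell+1)^2<g/4$. Hence $v(y)=v(y')$, a contradiction.

Give an index with $a\geq1$ the weight $2$ if $0<h_0<p-1$, and $1$ otherwise. A
leaf contributes $2^t$ times its weight to the sum. Since $\iota$ and $\iota^*$
have the same weight, the sum is the total weight of the indices with $a\geq1$.
An integer $a\geq1$ occurs in an index with $h_0\geq1$ if and only if $(p+1)a<h$,
and in an index with $h_0\leq p-2$ if and only if $(p+1)a\leq h$.
\end{proof}

\section{Computation of the reduction}\label{reduction}

\subsection{Statement}

\begin{theo}\label{main}
Consider an admissible disk for an index $\iota$ with $a\geq1$.
\begin{enumerate}
\item At its generic points, the reduction is as in Lemma
\ref{criterion}\,(1). Here $\lambda=\Lambda_\iota$ if $0<h_0<p-1$, and
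$\lambda+\lambda^{-1}$ is $\Lambda_\iota$ or $\Lambda_\iota^{-1}$ if $h_0$ is $0$
or $p-1$ respectively.
\item A marked germ $\ee$ based at this disk is an end of $X(k,\rb(\ee))$, and
$\mu(\ee)\geq o(\ee)$.
\end{enumerate}
\end{theo}

We shall bring the matrix of Proposition \ref{hyper} to the shape of Lemma
\ref{criterion}. The theorem then follows from Lemma \ref{mult}. We take
$\delta=1$ to treat the germs with $\ord_\ee\Lambda_\iota>0$, and $\gamma=1$ for
the others. We omit the scalar power of $u$. All estimates are written for a
generic point. Along a germ they change by $O(\sigma)$, which Lemma
\ref{criterion} allows for.

Matrices with subscript $\infty$ are considered on the circle $v(x)=-1/4$, where
the Frobenius matrix lives. Those with subscript $0$ are considered on the
circle $v(x)=1/4$. Besides the valuation of the entries we use the valuation $w$,
which gives a term with coefficient $z$ and degree $i$ the value $v(z)+i\,v(x)$.
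It is invariant under the symmetry, and differs from the valuation of the entries
by at most $1/8$.

\subsection{Preliminaries}
When dealing with $n_r$ we apply the symmetry if necessary, so that $n=m-j$ and
$pn=m'-j'$, where $n=\pm n_r$. Then $b-a=g+(p-1)n$. Put
\[
\nu=-\frac{\gamma(1-a)_j(1+b)_j}{n\,j!^2},\qquad
\nu'=\frac{\delta(1-b)_{j'}(1+a)_{j'}}{pn\,j'!^2},\qquad\varpi=(-p)^g,
\]
so that $\varpi\nu\nu'=C$. Starting from $Y^{(r_*+1)}=Y$, define
\[
Y_0^{(r)}=Y_0^{(r+1)}L(-\nu x^j),\qquad
Y_\infty^{(r)}=Y_\infty^{(r+1)}U(-\nu'x^{-j'}).
\]
By \eqref{scales}, $Y_0^{(r+1)}$ agrees with $Y_0$ in orders $<p^{N_r}/4$, and
$Y_\infty^{(r+1)}$ agrees with $Y_\infty$ in orders $<p^{N_r+1}/4$.

\begin{lemm}\label{ref}
The coefficients of order $i>j_r$ of $Y_0^{(r)}$, and those of order $i>j'_r$ of
$Y_\infty^{(r)}$, have valuation $\geq-i/5$. The others have valuation
$\geq-\ell_r$.
\end{lemm}

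\begin{proof}
The last assertion is Lemma \ref{pole}\,(1). We prove the first for $Y_0$ by
descending induction, with $1/5$ replaced by
$\theta_r=1/7+\sum_{r'\geq r}8N_{r'}p^{-N_{r'}}$. For $i<p^{N_r}/4$ it follows
from Lemma \ref{pole}, as $n\nu$ is integral. Every coefficient of order $i$ of
$Y_0^{(r+1)}$ has valuation $\geq-\theta_{r+1}i-N_r$. This holds by induction if
$i>j_{r+1}$, and otherwise by Lemma \ref{pole}\,(1) and the definition of a
resonance. So those of $Y_0^{(r)}$ have valuation $\geq-\theta_{r+1}i-2N_r$,
which is enough for $i\geq p^{N_r}/4$. For $Y_\infty$, replace $N_r$ by $N_r+1$.
\end{proof}

We say that we are \emph{at stage $r$ with precision $\rho$} if there is a
Frobenius matrix
\begin{equation}\label{stage}
(1+\eps_\infty)Y_\infty^{(r)}\,D(\lambda_r)\,
\varphi\big((1+\eps_0)Y_0^{(r)}\big)^{-1},\qquad
w(\eps_\infty),\ w(\eps_0)\geq\rho,
\end{equation}
where $\eps_\infty$ has only terms of negative degree and $\eps_0$ only terms of
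nonnegative degree. We start at stage $r_*+1$ with infinite precision.

The condition on degrees can always be restored, provided that $1+\eps_0$ is
analytic and invertible on the punctured disk $v(x)\geq1/4$. Indeed, subtracting
from both errors the sum of the nonnegative part of $\eps_\infty$ and the
negative part of $\eps_0$ solves the linearized problem. Successive approximation
then gives a suitable change of basis on $|v(x)|\leq1/4$. It extends to the
punctured disk because $1+\eps_0$ does.

\subsection{Removing one resonance}

\begin{prop}\label{step}
Suppose that we are at stage $r+1$ with precision $g_{r+1}/6$ (infinite if
$r=r_*$). If $g_r\geq2$, we reach stage $r$ with precision $g_r/6$. If $g_r=1$,
so that $r=0$, we obtain \eqref{stage} with precision $1/2$ and with
$D(\lambda_0)$ replaced by $D(\lambda_0)U(\tau')$, where $v(\tau')\geq0$.
\end{prop}

\begin{proof}
We drop the subscript $r$, and write $W=Y^{(r)}$ and $\lambda=\lambda_{r+1}$. By
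$O(z)$ we mean a quantity whose entries have valuation at least
$v(z)-\Theta\ell$. Either $\ell=j=0$, or $g\geq p/9$ and $\Theta\ell$ is
negligible compared with $g$. By Lemma \ref{ref}, \eqref{scales} and
\eqref{size}, the quantities $W_0^{\pm1}$, $W_\infty^{\pm1}$, $\lambda_r^{\pm1}$
and $\lambda^{-1}$ are $O(1)$.

\smallskip\noindent\textbf{Step 1: a constant matrix.}
With $\Sigma_i=\diag(1,x^i)$ we have
\begin{equation}\label{K}
\begin{gathered}
Y_\infty^{(r+1)}D(\lambda)\varphi(Y_0^{(r+1)})^{-1}
=W_\infty\Sigma_{j'}\,K\,\varphi(W_0\Sigma_j)^{-1},\\
K=\begin{pmatrix}\lambda-C/\lambda&\varpi\nu'/\lambda\\
-\varpi\nu/\lambda&\varpi/\lambda\end{pmatrix}.
\end{gathered}
\end{equation}
Admissibility and Lemma \ref{valC} give
\begin{equation}\label{lam}
\lambda^{-1}=O(np^{(1-g)/2}/\eta).
\end{equation}
They also show that $K_{11}-\lambda_r=(\Ct-C)/\lambda$ is $O(p^{(g-1)/2})$. If
$g=1$ it is $O(p)$, by \eqref{adjacent}. Our aim is to replace $K$ by a matrix
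\begin{equation}\label{LDU}
L(\tau)\diag(\lambda',\varpi/\lambda')U(\tau'),\qquad
\tau=O(p^{\frac{g+1}2}),\quad\tau'=O(p^{\frac{g-1}2}),\quad
\lambda'=K_{11}+O(p^g).
\end{equation}
If $\nu$ and $p\nu'$ are both $O(\eta/n)$, then $K$ itself has this form, by
\eqref{lam}. We call this the balanced case.

Choose $i_0\in[-j,j']$ such that $\eta$ divides $a+i_0$. Then $\eta$ divides
$b-i_1$, where $i_1=g-i_0$. By \eqref{binom} we are in the balanced case if
$v(\eta)\leq\Theta\ell$, or if one of these two factors occurs in $\nu$ and the
other in $\nu'$. In the remaining case $v(\eta)$ exceeds a large multiple of
$\ell$, and
\[
0\leq i_0,i_1\leq g,\qquad\gamma^{-1}=O(1),\qquad n\nu=O(1),\qquad
pn\nu'=O(\eta^2).
\]
Steps 2 and 3 treat this case.

\smallskip\noindent\textbf{Step 2: an almost horizontal endomorphism.}
The coefficient of $\xi^i$ in $F(-b,a;m+1;\xi)$ contains one factor divisible by
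$\eta$ if $i>\min(i_0,i_1)$, and two if $i>\max(i_0,i_1)$. Let $P(\xi)$ be the
truncation of this series to degree $\leq g$, and let $z$ be the column
$(\gamma^{-1}\xi P',P)$. In $W_0$ the terms of order $\geq p^N/4$ are $O(n^2)$ by
Lemma \ref{ref}, and similarly in $W_\infty$. So by \eqref{col2}, the second
column of $W_0$ is $(1-x)^bz+O(\eta^2)$.

The polynomial $P$ satisfies Gauss's equation up to a term $O(\eta^2)\xi^g$. If
$P=\sum p_i(1-\xi)^i$, this gives
\[
(i+1)(i-m')p_{i+1}=(i-b)(i+a)p_i+O(\eta^2)\qquad(0\leq i<g).
\]
As $g\leq j'$, the factor $pn$ does not occur on the left. By \eqref{binom}, $P$
is therefore $p_0$ times the truncation of $F(-b,a;-m';1-\xi)$, up to
$O(\eta^2)$. Since $P(0)=1$, we get $p_0^{\pm1}=O(1)$. By Lemma \ref{pole}\,(2)
at infinity, the second column of $W_\infty$ is then
$(1-1/x)^bz/p_0+O(\eta^2)$.

The nilpotent matrix $z\cdot(z_2,-z_1)$ has degree $\leq i_0+i_1=g$ in $\xi$, up
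to $O(\eta^2)$. Let $X$ be its truncation to degree $\leq g$, multiplied by
$x^j(1-x)^g$. This is a polynomial in $x$ of trace zero. Using
$\det W_0=(1-x)^h$, $\det W_\infty=(1-1/x)^h$ and $2b-h=g+(p-1)n$, we find
\begin{align*}
W_0^{-1}XW_0&=x^j\big[(1+O(n))E_{21}+O(\eta^2)\big],\\
W_\infty^{-1}XW_\infty&=\chi x^{j'}\big[(1+O(n))E_{21}+O(\eta^2)\big],
\qquad\chi=(-1)^gp_0^2 .
\end{align*}

\smallskip\noindent\textbf{Step 3: a change of basis.}
Let $y=O(p^{(g+1)/2}/\eta)$ be a constant, and $G=1+yX$. The determinant
$1+y^2\det X$ is a unit on the disk $v(x)\geq-1/4$, and
\[
GW_0=(1+O(y\eta))W_0L(yx^j),\qquad
GW_\infty=(1+O(y\eta x^{j'}))W_\infty L(\chi yx^{j'}).
\]
Up to these errors, $G$ replaces $K$ by $L(\chi y)KL(-y)$. The lower left entry
of this matrix is
\[
K_{21}+y(\chi K_{11}-K_{22})-y^2\chi K_{12}.
\]
Here $K_{21}=O(p^{(g+1)/2}/\eta)$, $K_{12}=O(p^{(g-1)/2}\eta)$ and
$K_{22}=O(p^g)$. So the entry vanishes for some $y$ of the allowed size, and we
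obtain \eqref{LDU} with $\tau=0$. Conjugation by $G$ lowers the previous
precision by at most $2N+\Theta\ell+1$. As $N\geq1$, what remains exceeds $g$, by
\eqref{scales}.

\smallskip\noindent\textbf{Step 4: conclusion.}
The outer factors of \eqref{LDU} multiply $W_\infty$ on the right by
$L(\tau x^{j'})$, and $W_0$ by $U(-\tau'x^{-j})$. These errors and those of
Step 3 have $w$ at least
\begin{equation}\label{gain}
\frac{g+1}2-\frac{j'}4-\frac18-\Theta\ell,\qquad\text{or}\qquad
\frac{g-1}2-\frac j4-\frac18-\Theta\ell\quad\text{for the factor }U.
\end{equation}
For $g\geq2$ both are at least $g/6$, and so is the valuation of the error made
in replacing $\lambda'$ by $\lambda_r$. For $g=1$ the first is $5/8$, and we keep
the factor $U(\tau')$. Finally we restore the condition on degrees.
\end{proof}

\subsection{Proof of Theorem \ref{main} for $0<h_0<p-1$}\label{endproof}
Suppose first that $g_0\geq2$. By Proposition \ref{step} and Lemma \ref{ref},
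there is a Frobenius matrix $Z_\infty D(\lambda_0)\varphi(Z_0)^{-1}$ such that
$Z_0$ has only terms of nonnegative degree, and
\begin{equation}\label{Z}
w(Z_0-1)\geq\tfrac18,\qquad
w(Z_\infty-1-\delta'E_{12}-\gamma'x^{-1}E_{21})\geq\tfrac14,
\end{equation}
where $\delta'=\delta/m'$ and $\gamma'=\gamma/(m'+1)$.

If $g_0=1$, we move $U(\tau')$ to the left by a constant change of basis
$U(\tau'')$. We choose $\tau''\equiv\tau'$ modulo $p^{3/8}$ so that $Z_0(0)$
stays lower triangular. We get \eqref{Z} again, now with
$\delta'=\delta/m'+\tau'$. We claim that $\delta'$ is still a unit, up to
$O(\sigma)$, on a germ with $\ord\lambda_0>0$. There $\delta=\pm1$, so we are in
the balanced case, and $\tau'$ is congruent modulo $p$ to a constant multiple of
$1/(\lambda_1\lambda_0)$. We have $|\lambda_1|\leq\max(|\lambda_0|,|\Ct_0|^{1/2})$
with equality at generic points, so $\ord\lambda_1\geq0$. Thus
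$1/(\lambda_1\lambda_0)$ has negative order and cannot cancel the unit
$\delta/m'$.

Applying the symmetry if necessary, we may therefore assume that $\delta'$ is a
unit and that $\lambda_0$ has valuation $0$ or $o(\ee)\sigma$. The coefficient of
$x^i$ in $Z_0$ has valuation $\geq-i/4$, and $v_t(\varphi(x))=3p/4-1$.
Conjugation by $D(\lambda_0)$ costs at most $3(p-2)/4$. So the nonconstant terms
of $\varphi(Z_0)$ can be moved to the left as an error of valuation $\geq1/4$.
The matrix becomes $(1+\eps)U(\delta')D(\lambda_0)L(y)$, with
$v_t(\eps)\geq1/8$ and $y$ integral. After the change of basis $L(y)$, Lemma
\ref{criterion} applies with $B=L(y)U(\delta')\diag(\lambda_0,\lambda_0^{-1})$.
\qed

\subsection{Proof of Theorem \ref{main} for $h_0\in\{0,p-1\}$}
By symmetry we may assume that $h_0=0$ and $\gamma=1$. We reach stage $1$ with
precision at least $(p-1)p^N/24$, where $N=v(m)$. Apply \eqref{K} with $j=j'=0$
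and $\lambda=\lambda_1$. Here $C=-\delta/(pm^2)$, and $K$ has determinant $1$ and
trace $\lambda-(C-1)/\lambda=\lambda_0$.

We may assume that $|\lambda|^2\geq|C-1|$ on the germ itself. Indeed, otherwise
$\lambda$ and $C-1$ are units at generic points. The disk is then admissible for
$\iota^*$ too, and passing to $\iota^*$ replaces $\lambda$ by $(1-C)/\lambda$
without changing the trace. Let $z$ be an eigenvalue of $K$ with $|z|\geq1$. On
the germ $|\lambda|\geq|z|>1$, so $|\lambda z-1|=|\lambda z|$. At generic points
we can choose $z$ so that this equality holds. With $\tau=1/(m(\lambda z-1))$,
\[
L(-\tau)KL(\tau)=D(z)U(\tau'),\qquad\tau'=\frac{\delta}{pm\lambda z}.
\]
From $|\lambda|^2\geq|C|$ we get $v(m\tau)\geq0$, $v(\delta\tau^2)\geq1$,
$v(\delta\tau)\geq1/2$ and $v(\tau')\geq-1/2$.

Conjugate everything by $L(\tau)$ in this way, at a cost of at most $2N$ in the
errors. The matrices $\Omega_0$ and $\Omega_\infty$ remain integral, and
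$\Omega_\infty\equiv a+\delta E_{12}$ modulo $p^{1/2}$. The lower left entry of
$\Omega_0$ becomes the unit $1+m\tau=\lambda z/(\lambda z-1)$. In orders
$<p^{N+1}/4$, the series $W_\infty=1+\sum W_ix^{-i}$ satisfies, by \eqref{ode},
\[
(i+\ad\Omega_\infty)W_i=(\Omega_0-\Omega_\infty)(1+W_1+\dots+W_{i-1}).
\]
The operator on the left has determinant $i^2(i^2-m'^2)$. So $v(W_i)\geq-4v(i!)$,
and the lower left entry $\delta''$ of $W_1$ is a unit. The same bound holds for
$Y_0^{(0)}$ in orders $<p^N/4$. With Lemma \ref{ref} for the higher orders, the
coefficients of $x^{\pm i}$ in both series still have valuation $\geq-i/4$.

The Frobenius matrix is analytic and invertible for $1/5\leq v(u)\leq3/4$. So we
can extend the basis and take $t=1/5$. Then $v_t(1/x)=4/5$ and
$v_t(\varphi(x))=p/5-1$. We make the changes of basis $U(\tau')$ and then $\Pi$.
Since $\Pi U(\tau')\Pi^{-1}=L(\tau'/x)$, the matrix becomes
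\[
(1+\eps)U(\delta'')\diag(z^{-1},zu^{p-1}),\qquad v_t(\eps)\geq3/10>t,
\]
and Lemma \ref{criterion} applies with $g=p-1$.\qed

\section{Application to crystalline deformation rings}\label{appl}

\subsection{The exact complexity}
By \cite{BG}, $\bar V_{k,a_p}=\ind\omega_2^{h_0}$ for $0<v(a_p)<1/2$, where
$h_0\equiv h\pmod{p-1}$ and $1\leq h_0\leq p-1$. So the germ $\ee_0$ given by
$v(a_p)=\sigma$ is an end for this representation, which we call $\rb(\ee_0)$.
We have $c(\ee_0)=1$, and we put $o(\ee_0)=1$.

\begin{theo}\label{exact}
Let $p\geq p_0$ and let $\rb$ be irreducible. The ends of $X(k,\rb)$ are exactly
the germs $\ee\in\mathcal E\cup\{\ee_0\}$ with $\rb(\ee)=\rb$. They satisfy
$\mu(\ee)=o(\ee)$, and
\[
c(k,\rb)=\mu(k,\rb)-\sum_{\ee\in\mathcal E,\ \rb(\ee)=\rb}\big(o(\ee)-c(\ee)\big).
\]
Here $c(\ee)$ is the divisor of $o(\ee)$ defined by
\[
c(\ee)\Z\sigma=\Z\sigma\cap\Big(\Z+\Z\,o(\ee)\sigma
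+\sum_r\Z\,\tfrac12v(\Delta_r)\Big).
\]
\end{theo}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{count}, these germs are distinct ends
with $\mu(\ee)\geq o(\ee)$, and the $o(\ee)$ add up to $\mut$. By Lemma
\ref{mult} and \eqref{total}, there is no other end and all the inequalities are
equalities. Lemma \ref{valuegroup} gives $c(\ee)$.
\end{proof}

\begin{theo}\label{reducible}
Let $p\geq p_0$ and fix $k$. For all but finitely many $\bar\lambda$, and all
$\rb\in S(\bar\lambda)$, the set $X(k,\rb)$ is a disjoint union of $\mu(k,\rb)$
open disks, and $c(k,\rb)=\mu(k,\rb)$.
\end{theo}

\begin{proof}
The reductions of the $\Lambda_\iota$ on the disks of $\Xi_\iota$ are separable,
since their degrees are powers of $2$. For almost all $\bar\lambda$, Theorem
\ref{main}\,(1) and the count in Proposition \ref{count} therefore give $\mut-1$
residue disks on which the reduction has parameter $\bar\lambda^{\pm1}$. By
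Ribet's lemma \cite[Proposition 5.4.4]{Roz}, each is a component of $X(k,\rb)$
for two elements $\rb$ of $S(\bar\lambda)$. The disks $\bar a_p=\bar\lambda^{\pm1}$
give two more components \cite[Proposition 5.4.5]{Roz}. This makes $2\mut$
components, and \eqref{bound} and \eqref{total} leave room for nothing else.
\end{proof}

\subsection{Weights for which the bound is attained}

\begin{theo}\label{equal}
Let $p\geq p_0$. Then $c(k,\rb)=\mu(k,\rb)$ for all irreducible $\rb$ in each of
the following cases:
\begin{enumerate}
\item $k\leq(p-1)p^{(p-1)/2}$;
\item $p\equiv3\pmod4$, and $k$ is odd or $k\equiv1\pmod p$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\ee\in\mathcal E$. Call $r$ \emph{critical} if $v(\Delta_r)>v(\Ct_r)$ on
$\ee$. This forces $n_r$ to be active and $v(\lambda_r)$ to be constant on $\ee$.
If $r$ is not critical, $v(\Delta_r)/2$ is $\pm v(\lambda_r)$ or $v(\Ct_r)/2$, so
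it adds at most $1/2$ to the value group. Hence $c(\ee)=o(\ee)$ if no $r$ is
critical.

The first active resonance is not critical, since there
$v(\lambda_r)=v(\Lambda_\iota)=\pm o(\ee)\sigma$. A second active resonance $n$
has $j\geq1$ and $v(\Ct)\leq0$. Then $g\geq p-1$, and $N\geq(p-1)/2$ by Lemma
\ref{valC}. As $h>(p-1)n$, this proves (1).

For (2), let $\epsilon=p$ if $k$ is odd, and $\epsilon=1$ if $k$ is even. By
\eqref{adjacent} and Lemma \ref{block}, every active $\Ct_r$ lies in
$\epsilon\Q_p^{\times2}$, with one possible exception. Indeed, if $k$ is even and
$p\mid h$, the two factors in the numerator are congruent modulo $p$, and they
are units when $n$ is active. If $k$ is odd, the numerator is a square when
$v(h)<v(n)$. The exception is the case where $k$ is odd and $v(h)\geq v(n_r)$.
Then $r=0$, $h_0=0$ and $v(\Ct_0)\in\{-1,0\}$.

Let $r$ be the largest critical integer. Up to a principal unit, $\lambda_r^2$ is
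an element of $-\epsilon\Q_p^{\times2}$ of valuation $v(\Ct_r)$. This property is
preserved by the inactive maps. It is also preserved by
$\lambda\mapsto\lambda(1-C/\lambda^2)$ when $C\in\epsilon\Q_p^{\times2}$ and
$v(C)\geq v(\Ct_r)$, because $-1$ is not a square modulo $p$. But
$v(\Lambda_\iota)$ is not constant on $\ee$. So we are in the exceptional case,
and all active constants from $\Ct_0$ to $\Ct_r$ have valuation $-1$.

In the coordinates $p^{1/2}\lambda_i$, for $i\leq r+1$, the active maps are
$y\mapsto y-C/y$ with $C\in\Z_p^\times$. We claim that the image of $\ee$ is the
outer germ of a disk $v(y-y_0)\geq1/(2o')$, where $y_0\in\Qur$ and $o'$ is the
local degree over $\lambda_0$. This is true for $i=0$, and is preserved by the
inactive maps. The critical values of an active map lie in $\Qur$. So either the
disk contains one of them, and its preimage is centered at a critical point with
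$o'$ doubled; or it lies in another residue class, and Hensel's lemma applies.
This proves the claim. It follows that
$\Gamma_\ee\subset\frac12\Z+\Z\,(\frac12-o(\ee)\sigma)/o'$, and so
$c(\ee)=o(\ee)$.
\end{proof}

\subsection{Weights for which the bound is strict}
We shall use a simple sieve, valid for all odd $p$. Let $T\geq100(R+1)$. The
number of $m\in[1,H]$ such that $v(m-l)>|l|/8$ for some $l\neq m$ with $|l|\geq T$
is at most
\begin{equation}\label{sieve}
\sum_{|l|\geq T}2(H+|l|)p^{-|l|/8}\leq Hp^{-R-4}.
\end{equation}
For fixed $h_0\equiv h\pmod2$, the indices correspond to the $m$ in an interval
of length about $2h/(p^2-1)$. In its middle third we have $s_\iota=a+O(\log h)$,
which is far from $0$ and from $h/2$. So for large $h$, every class modulo $p^R$
contains a positive proportion of $m$ that lie in this middle third and are not
counted in \eqref{sieve}.

\begin{theo}\label{strict}
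Let $p\geq p_0$. Among the weights not covered by Theorem \ref{equal}\,(2), all
but a set of density zero satisfy $c(k,\rb)<\mu(k,\rb)$ for some irreducible
$\rb$. This happens for some $k<p^{(p+3)/2}$.
\end{theo}

\begin{proof}
By Theorems \ref{main} and \ref{exact}, it suffices to find a marked germ with
$o\sigma/2\in\Gamma_\ee$, where $o=o(\ee)$. We give two patterns, and then realize
them. Suppose that $y_{i-1}=y_i-C_i/y_i$ with $v(y_0)=o\sigma$, and put
$\Delta_i=y_{i-1}^2+4C_i$. Note that $\Delta_2=y_0y_1+C_1+4C_2$.
\begin{itemize}
\item[(a)] If $C_1$ is a unit and $C_2\equiv-C_1/4\pmod p$, then
$v(\Delta_2)/2=o\sigma/2$.
\item[(b)] Suppose that
$p^5(C_1,C_2,C_3,C_4)\equiv(1,-\frac14,-\frac{1-4p}{16},-\frac1{64})\pmod{p^{10}}$.
Then $v(\Delta_2)=o\sigma-5/2$. For suitable square roots we get successively
\begin{gather*}
y_2=\tfrac12\sqrt{C_1}\,(1+O(p^{5/4})),\qquad\Delta_3=pC_1(1+O(p^{1/4})),\\
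y_3=\tfrac14\sqrt{C_1}\,(1+2\sqrt p+O(p^{3/4})),
\end{gather*}
where $O$ has its usual meaning. So $v(\Delta_4)=-9/2$, and
$v(\Delta_2)/2-v(\Delta_4)/2=o\sigma/2+1$.
\end{itemize}

Fix the parity of $k$ and $h_*\in\Z_p\setminus\Z$. If $p\equiv3\pmod4$, assume
that $k$ is even and $h_*$ is a unit. We show that the bound is strict for all
large $h$ of the right parity in a neighborhood of $h_*$. This suffices, because
these neighborhoods cover the relevant classes up to a countable compact set,
which has measure zero.

If $p\equiv1\pmod4$, take $h_0\in\{2,3\}$ and $m\equiv(p+1)/2\pmod p$. Then
$v(\Ct_0)>0$, so the map at $n_0$ has no effect on the value group. If
$p\equiv3\pmod4$, take $h_0=1$. By \eqref{adjacent},
\[
-16m^2\Ct_0\equiv-((h-1)^2-m^2)((h+1)^2-m^2)\pmod p .
\]
As $p\nmid h$, this polynomial in $m$ is not a constant times a square. By Weil's
bound it is a nonzero square on some class modulo $p$ that contains no integer of
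absolute value $<200$. We take $m$ in this class.

We now add resonances one at a time. Suppose that we have a class modulo $p^R$
and $T\geq100(R+1)$, such that the resonances $m-l$ with $|l|<T$ are the desired
ones for all $m$ in the class. By \eqref{sieve} the class contains a large $j$
with $v(j-l)\leq|l|/8$ for all $l\neq j$ with $|l|\geq T$. Put $j'=pj+h_0$ and
\begin{equation}\label{Q}
Q=\frac1{j!\,j'!}\prod_{|l|\leq j+j',\ l\equiv h_0\,(2)}\frac{h_*+l}2\neq0 .
\end{equation}
Given $C'\in p^{h_0-1}\Q_p^{\times2}$ with $v(C')\leq0$, solve
$p^{g-1}Q^2/n_*^2=C'$ in $\Q_p$, and let $N=v(n_*)$. Then
$N-M\geq(g-1)/2-\ell$ is large. Let $m=j+n$ with $n\equiv n_*\pmod{p^{N+10}}$,
and let $h$ be close to $h_*$. By Lemma \ref{valC},
$\Ct(\iota,n)/C'\equiv1\pmod{p^{10}}$. Moreover $n$ is the only new resonance
with $|l|<p^N/2$. So we can continue with $R=N+10$ and $T=p^N/2$.

If $p\equiv3\pmod4$ we add one constant, congruent to $-\Ct_0/4$. If
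$p\equiv1\pmod4$ we add $1$ and $-1/4$ for even $k$, and the four constants of
(b) for odd $k$. All of them lie in the required square class. A last use of
\eqref{sieve} gives, for large $h$, an index with no further resonance. It
carries a marked germ of type (a) or (b).

For a small example, choose $2\leq a\leq p-2$ such that $1-a^2$ is a square
modulo $p$. Take $h_0=1$ and $m=1+zp^{(p-1)/2}$ with $0<z<p/2$. The resonances
are $m$ and $m-1$, and $s_\iota=a+(p-1)/2$. Modulo $p$,
\[
\Ct_0\equiv a^2(a^2-1),\qquad
\Ct_1\equiv\Big(\frac{(a-1)_{p+3}}{z\,(p+1)!}\Big)^2\neq0 .
\]
So (a) holds for a suitable $z$, and $k=2a+2+(p-1)m<p^{(p+3)/2}$.
\end{proof}

\subsection{Counterexamples for all odd primes}\label{smallp}

\begin{theo}\label{allp}
Let $p$ be odd. There are $\delta_p>0$ and an arithmetic progression of even
integers such that, for all large $k$ in it, $\mu(k,\rb)-c(k,\rb)\geq\delta_pk$
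for some irreducible $\rb$.
\end{theo}

\begin{proof}
We realize pattern (a) with two resonances so deep that the size of $p$ plays no
role. We use only the constants $C$, and not $\Ct$.

\smallskip\noindent\textbf{Step 1: the indices.}
Let $N_0$ be large. Put $h_0=1$, $j=p^{N_0}$, $j'=pj+1$, $g=j'-j$ and
$h_*=1+p^{N_0+1}$. As $h_*$ is even, the number $Q$ of \eqref{Q} is nonzero. By
\eqref{binom}, $v(Q)$ and the valuations of its factors are at most
$\Theta N_0$. Put $N=(g-1)/2+v(Q)$. Let $h$ be large and odd, with
$h\equiv h_*\pmod{p^{N+1}}$. Consider the indices in the middle third with
$m=j+n$, where $n\equiv4p^{(g-1)/2}Q\pmod{p^{N+1}}$, and with $v(m-l)\leq|l|/8$
whenever $l\neq m$ and $|l|\geq p^N/5$. By \eqref{sieve} their number is at least
a constant times $h$.

For such an index, $m$, $a$ and $b-1$ have valuation $N_0$. Modulo $p$,
\[
C(\iota,n)\equiv\frac1{16},\qquad
C(\iota,m)=\frac{a(b-1)(a+1)b}{m^2}\equiv-\frac14 .
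\]
Put $\lambda_2=\alpha/\kappa_\iota$, $\lambda_1=\lambda_2-C(\iota,n)/\lambda_2$ and
$\lambda_0=\lambda_1-C(\iota,m)/\lambda_1$. On the disk $v(\lambda_2)\geq0$, the
reduction of $\lambda_0$ is
\[
\frac{(\lambda_2+1/(16\lambda_2))^2}{\lambda_2-1/(16\lambda_2)} .
\]
Let $\ee$ be the inner germ of a residue class with $16\lambda_2^2\equiv-1$. On
it $\lambda_2$ and $\lambda_1$ are units, and $v(\lambda_0)=2\sigma$.

\smallskip\noindent\textbf{Step 2: the reduction.}
Take $\delta=1$, and define $Y^{(1)}$ and $Y^{(0)}$ with $n_1=n$ and $n_0=m$. By
Lemma \ref{pole}, their coefficients of order $i$ have valuation
$\geq-\Theta(N_0+\log_p8i)$ for $i<p^N/4$, and $\geq-i/7-4N$ beyond. Both bounds
are $\geq-i/5$ when $i\geq N_0^2$. In orders $<N_0^2$ the matrices $Y^{(0)}$ are
integral. Indeed, in Lemma \ref{pole}\,(2) the columns $H$ are integral. All
other terms there, and all terms of \eqref{col2} with a non-unit denominator,
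contain a factor $a$ or $b-1$, against a loss of at most $\Theta\log N_0$. So
$Y^{(0)}$ satisfies the conclusion of Lemma \ref{ref} with $\ell_0=0$, and
$w(Y^{(1)})\geq-\Theta N_0$.

At the resonance $n$, the matrix $K$ of \eqref{K} factors as
$L(\tau)\diag(\lambda_1,\varpi/\lambda_1)U(\tau')$, where $\tau$ and $\tau'$ have
valuation $\geq g-N-1\geq g/2-\Theta N_0$. Since $j'\leq3g/2$, the bounds
\eqref{gain} show that we reach stage $1$ with precision $g/8-\Theta N_0\geq1$.
At the resonance $m$, the numbers $\nu$ and $p\nu'$ are units. So the balanced
case of Proposition \ref{step} applies with $g=1$ and no loss. The argument of
Section \ref{endproof} uses nothing further about $p$ than $h_0\leq p-2$. It
shows that $\ee$ is an end with $\mu(\ee)\geq2$. On the other hand, $\ee$ has its
center in $\Qur$ and $r=s_\iota\in\Z$, so $c'(\ee)=1$ by Lemma \ref{mult}.

\smallskip\noindent\textbf{Step 3: the ends are distinct.}
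Let $\iota'$ be another of these indices, $f\geq p^{N+1}$ centers to the right of
$\iota$. The centers between them have valuation at most $f/8$. Apply
\eqref{ratio} with $t=f(p+1)/2$, and use \eqref{binom}:
\[
s_{\iota'}-s_\iota\geq f\tfrac{p-1}2+2v(t!)-f-2v(f!)-\tfrac f4
\geq\tfrac{3f}4-\Theta\log f>0 .
\]
So the germs are distinct. By Lemma \ref{mult}, each contributes at least $1$ to
$\sum_{\rb}(\mu(k,\rb)-c(k,\rb))$. The number of irreducible $\rb$ with
determinant $\omega^h$ is bounded in terms of $p$, and the theorem follows.
\end{proof}

\end{document}
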